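\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert #1\bigr\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert #1\Bigr\rVert}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Compact compositions: an elementary proof]{An elementary proof of nilpotency\\ for strictly singular operators on direct sums of\\ Baernstein, Schreier and $\ell_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

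\begin{document}

\begin{abstract}
Laustsen and Wirzenius found the least number of strictly singular operators whose composition must be compact on a finite direct sum of Baernstein spaces, $p$-convexified Schreier spaces and $\ell_p$-spaces. We give a short proof of their theorem that starts from the definitions of the norms. The summands are placed in one two-parameter family, and a single inequality for block vectors leads to both halves of the result:
\begin{itemize}
\item the upper bound, by the pigeonhole principle;
\item the lower bound, by ordering the parameters lexicographically.
\end{itemize}
The same argument covers~$c_0$ and the convexifications of the Baernstein spaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A strictly singular operator need not be compact, but on many Banach spaces all sufficiently long compositions of such operators are. Milman~\cite{M} showed that two factors suffice on~$L_p[0,1]$, and Laustsen and Smith \cite[Theorem~1.1]{LS2} proved the same for the Baernstein spaces~$B_p$ and the $p$-convexified Schreier spaces~$S_p$, whose definitions are recalled in Section~\ref{S:2}. On direct sums more factors are needed. The exact number was determined by Laustsen and Wirzenius \cite[Theorem~1.1]{LW}, and the purpose of this note is to give a simpler proof of their result.

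\begin{theorem}[Laustsen and Wirzenius]\label{Thm:main}
Consider the Banach space
\[ X = \Bigl(\bigoplus_{p\in L} B_p\Bigr)\oplus\Bigl(\bigoplus_{q\in M}\ell_q\Bigr)\oplus\Bigl(\bigoplus_{r\in N} S_r\Bigr), \]
where the sets $L\subset(1,\infty)$ and $M,N\subset[1,\infty)$ are finite and at least one of them is non-empty. Put
\[ k = \begin{cases} \lvert L\rvert+\lvert L\cup M\rvert -1 &\text{for}\ N=\emptyset,\\ \lvert L\rvert + \lvert L\cup M\rvert + \lvert N\rvert &\text{for}\ N\ne\emptyset. \end{cases} \]
Then:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{main:1} $T_{k+1}\cdots T_1$ is compact for all strictly singular operators $T_1,\ldots,T_{k+1}$ on~$X$;
\item\label{main:2} $T_k\cdots T_1$ fails to be compact for some strictly singular operators $T_1,\ldots,T_k$ on~$X$.
\end{enumerate}
In other words, the algebra of strictly singular operators on~$X$ modulo the compact operators is nilpotent, with index~$k+1$.
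\end{theorem}

The idea of the proof is that $k+1$ counts the possible behaviours of a sequence in a summand of~$X$. After passing to a subsequence, a seminormalized, coordinatewise null sequence is equivalent to the unit vectors \emph{with the same indices} in one of $k+1$ spaces. A non-compact composition of $k+1$ operators produces $k+2$ such sequences, so two of them are equivalent, and strict singularity forbids this.

\begin{remark}\label{R:comparison}
\begin{enumerate}[label={\normalfont(\roman*)}]
\item The only earlier proof that we know of is the one in~\cite{LW}. Its first part rests on \cite[Theorem~1.1]{LS2} and on a strengthening of that theorem for~$S_p$, obtained from a result of Rosenthal~\cite{R}. Behind these lies the analysis of block basic sequences in \cite{LS1,LS2}, which uses the Gasparis--Leung index~\cite{GL}. Its second part examines six kinds of inclusion maps, using the saturation theorems for~$B_p$ and~$S_p$ and an extension of an inequality of Jameson. We assume none of these results. All that we need to know about block vectors is contained in Lemma~\ref{L:block}, and the three families of spaces are never treated separately.

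\item Several ideas are taken from earlier work. The pigeonhole argument is Milman's, in the form given to it by Androulakis, Dodos, Sirotkin and Troitsky \cite[Theorem~4.1]{ADST}; their method was applied to a single space~$B_p$ or~$S_p$ in \cite[Section~3]{LS2}. For weakly null sequences in these spaces, Proposition~\ref{P:dichotomy} can be deduced from \cite[Lemma~3.1 and Corollary~2.3]{LS2}. Lemma~\ref{L:block} does the work of three separate estimates, namely \cite[Lemma~2.8]{LS1}, \cite[Corollary~2.3]{LS2} and \cite[Proposition~2.5]{LS2}. The first of these already cuts a Schreier set at the end of a block, as we do, and the last is closely related to a result of Causey \cite[Lemma~3.2]{C}. The operators in part~\ref{main:2} are those of~\cite{LW}; only the verification of their properties is different.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{S:2}

\noindent
Scalars may be real or complex, and operators are bounded and linear. An operator is \emph{strictly singular} if it is not bounded below on any infinite-dimensional subspace. This property, like compactness, is preserved by composition with arbitrary operators. An empty composition means the identity operator; this is how Theorem~\ref{Thm:main}\ref{main:2} is to be read when $k=0$.

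Let $c_{00}$ be the space of finitely supported scalar sequences $x=(x(n))_{n\in\N}$, with unit vectors~$e_n$. For $F\subseteq\N$, the sequence $P_Fx$ agrees with~$x$ on~$F$ and vanishes elsewhere, and $1_F=\sum_{n\in F}e_n$ if~$F$ is finite. We write $\norm{\,\cdot\,}_p$, $1\le p\le\infty$, for the $\ell_p$-norm of any family of scalars; the empty family has norm~$0$.

A finite set $F\subset\N$ is a \emph{Schreier set} if $\lvert F\rvert\le n$ for every $n\in F$. Subsets of Schreier sets are Schreier sets, and every infinite subset of~$\N$ contains Schreier sets of all finite cardinalities. A \emph{Schreier chain} is a finite, possibly empty, collection of non-empty Schreier sets $F_1<F_2<\cdots<F_m$, where $F<G$ stands for $\max F<\min G$.

\begin{definition}
For $1\le r\le p\le\infty$, let $E_{r,p}$ be the completion of~$c_{00}$ under the norm
\[ \norm{x}_{r,p}=\max\Bigl\{\bignorm{(\norm{P_Fx}_r)_{F\in\mathcal C}}_p : \mathcal C\ \text{is a Schreier chain}\Bigr\}. \]
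\end{definition}

The maximum is attained at a chain of subsets of the support of~$x$. The norm is monotone in the moduli of the coordinates, so $(e_n)_{n\in\N}$ is a normalized, $1$-unconditional basis for~$E_{r,p}$, and we regard~$E_{r,p}$ as a sequence space. We have
\begin{equation}\label{Eq:basic}
\norm{x}_\infty\le\norm{x}_p\le\norm{x}_{r,p}\le\norm{x}_r\qquad(x\in c_{00}).
\end{equation}
Here the second inequality comes from a chain of singletons. The third holds because $r\le p$ and the sets in a chain are disjoint, and it is an equality if~$x$ is supported on a Schreier set.

The \emph{Baernstein spaces} and the \emph{convexified Schreier spaces} are, by definition,
\[ B_p=E_{1,p}\quad(1<p<\infty)\qquad\text{and}\qquad S_r=E_{r,\infty}\quad(1\le r<\infty), \]
while \eqref{Eq:basic} shows that $E_{q,q}=\ell_q$ for $1\le q<\infty$ and $E_{\infty,\infty}=c_0$.

Sequences of vectors will be indexed by infinite sets $A\subseteq\N$. We call $(x_n)_{n\in A}$ \emph{seminormalized} if $0<\inf_n\norm{x_n}\le\sup_n\norm{x_n}<\infty$, and \emph{coordinatewise null} if $\lim_n x_n(j)=0$ for each $j\in\N$. Two sequences $(x_n)_{n\in A}$ and $(y_n)_{n\in A}$ are \emph{equivalent} if there is a constant $C>0$ such that
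\[ C^{-1}\Bignorm{\sum_{n\in A} a_nx_n}\le\Bignorm{\sum_{n\in A} a_ny_n}\le C\Bignorm{\sum_{n\in A} a_nx_n} \]
for all finitely supported families of scalars $(a_n)_{n\in A}$. All three properties persist when~$A$ is replaced with an infinite subset.

\section{The proof of Theorem~\ref{Thm:main}}

\noindent
In the notation of Section~\ref{S:2}, we have $X=\bigoplus_{\gamma\in\Gamma}E_\gamma$, where
\[ \Gamma=\{(1,p):p\in L\}\cup\{(q,q):q\in M\}\cup\{(r,\infty):r\in N\}. \]
Define
\begin{equation}\label{Eq:Sigma}
\Sigma=\Gamma\cup\{(p,p):(r,p)\in\Gamma\}.
\end{equation}
This set consists of $\lvert L\rvert+\lvert N\rvert$ points off the diagonal, the points $(q,q)$ for $q\in L\cup M$, and, if $N\ne\emptyset$, the point $(\infty,\infty)$. Hence $\lvert\Sigma\rvert=k+1$.

Both parts of the theorem depend on the following estimate.

\begin{lemma}\label{L:block}
Let $\norm{\,\cdot\,}$ be the norm of~$E_{r,p}$, take integers $0=m_0<m_1<\cdots$, and put $J_i=(m_{i-1},m_i]\cap\N$. For each $i\in\N$, let $n_i\in J_i$, let~$u_i$ be a vector supported in~$J_i$ with $\norm{u_i}\le1$, and set $\theta_i=\min\{1,m_{i-1}\norm{u_i}_\infty\}$. Then, for every $a=(a_i)\in c_{00}$,
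\begin{equation}\label{Eq:block}
\bignorm{(a_i\norm{u_i})_{i}}_p\le\Bignorm{\sum_i a_iu_i}\le\norm{a}_p+\Bignorm{\sum_i\theta_ia_ie_{n_i}}\le2\Bignorm{\sum_i a_ie_{n_i}}.
\end{equation}
\end{lemma}

\begin{proof}
For the first inequality, take the union, over those~$i$ with $a_i\ne0$, of chains in~$J_i$ at which the norms~$\norm{u_i}$ are attained. The third follows from~\eqref{Eq:basic} because $\theta_i\le1$.

To prove the second, put $x=\sum_ia_iu_i$ and $y=\sum_i\theta_ia_ie_{n_i}$, and fix a Schreier chain~$\mathcal C$. Split each $F\in\mathcal C$ into its \emph{head} $F'=F\cap J_h$, where~$J_h$ is the interval containing $\min F$, and its \emph{tail} $F''=F\setminus F'$. The heads lying in any one interval~$J_i$ form a Schreier chain, and $\norm{P_{J_i}x}\le\lvert a_i\rvert$, so
\begin{equation}\label{Eq:heads}
\bignorm{(\norm{P_{F'}x}_r)_{F\in\mathcal C}}_p\le\norm{a}_p.
\end{equation}

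For the tails, let $G_F=\{n_i:F''\cap J_i\ne\emptyset\}$. If $n_i\in G_F$, then~$F$ meets~$J_i$ and begins before it, so
\[ \lvert F\rvert\le\min F\le m_{i-1}<\max F. \]
This has three consequences.
\begin{itemize}
\item $G_F$ is a Schreier set, since $\lvert G_F\rvert\le\lvert F\rvert\le m_{i-1}<n_i$ for every $n_i\in G_F$.
\item The non-empty sets~$G_F$ are successive. Indeed, if $F<H$ in~$\mathcal C$, $n_i\in G_F$ and $n_j\in G_H$, then $m_{i-1}<\max F<\min H\le m_{j-1}$, so $i<j$.
\item $\norm{P_{F''}x}_r\le\norm{P_{G_F}y}_r$. Indeed, for $n_i\in G_F$, the number $\norm{P_{F''}u_i}_r$ is at most $\norm{u_i}\le1$ and at most $\lvert F\rvert\,\norm{u_i}_\infty\le m_{i-1}\norm{u_i}_\infty$, hence at most~$\theta_i$; for all other~$i$ it is zero.
\end{itemize}
Together they give $\bignorm{(\norm{P_{F''}x}_r)_{F\in\mathcal C}}_p\le\norm{y}$. Combining this with~\eqref{Eq:heads} by the triangle inequality and maximizing over~$\mathcal C$, we obtain $\norm{x}\le\norm{a}_p+\norm{y}$.
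\end{proof}

The points $n_i\in J_i$ in the lemma are arbitrary. In particular, they can be the indices of a subsequence, which is what we exploit next.

\begin{proposition}\label{P:dichotomy}
Let $(x_n)_{n\in A}$ be a seminormalized, coordinatewise null sequence in~$E_{r,p}$. Then there is an infinite set $A'\subseteq A$ such that $(x_n)_{n\in A'}$ is equivalent to
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{flat} the sequence $(e_n)_{n\in A'}$ in~$E_{p,p}$, if $\inf_{n\in A}\norm{x_n}_\infty=0$;
\item\label{spiky} the sequence $(e_n)_{n\in A'}$ in~$E_{r,p}$, if $\inf_{n\in A}\norm{x_n}_\infty>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\norm{\,\cdot\,}=\norm{\,\cdot\,}_{r,p}$. After scaling, we can take $\delta>0$ such that $2\delta\le\norm{x_n}\le1$ for all $n\in A$, and in case~\ref{spiky} also $\norm{x_n}_\infty\ge2\delta$. Recursively choose integers $0=m_0<n_1\le m_1<n_2\le m_2<\cdots$ with $n_i\in A$ such that, for $J_i=(m_{i-1},m_i]\cap\N$ and $u_i=P_{J_i}x_{n_i}$,
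\[ \norm{x_{n_i}-u_i}\le2^{-i-1}\delta\qquad\text{and, in case~\ref{flat},}\qquad m_{i-1}\norm{x_{n_i}}_\infty\le2^{-i}. \]
To do so, first pick~$n_i$ so that the first~$m_{i-1}$ coordinates of~$x_{n_i}$ (in case~\ref{flat}, all its coordinates) are small enough, and then take~$m_i$ large. Put $A'=\{n_i:i\in\N\}$, and let $a\in c_{00}$. Since $\delta\le\norm{u_i}\le1$,
\[ \Bignorm{\sum_ia_i(x_{n_i}-u_i)}\le\frac\delta2\norm{a}_\infty\le\frac12\Bignorm{\sum_ia_iu_i}. \]
Thus $(x_{n_i})$ is equivalent to~$(u_i)$, and it remains to compare $(u_i)$ with~$(e_{n_i})$.

In case~\ref{flat} we have $\theta_i\le2^{-i}$, so \eqref{Eq:block} gives $\delta\norm{a}_p\le\norm{\sum_ia_iu_i}\le2\norm{a}_p$.

In case~\ref{spiky}, choose $t_i\in J_i$ with $\lvert u_i(t_i)\rvert\ge\delta$. We apply~\eqref{Eq:block} twice, the second time with $e_{n_i}$ and~$t_i$ in the roles of~$u_i$ and~$n_i$, and then use the monotonicity of the norm:
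\[ \Bignorm{\sum_ia_iu_i}\le2\Bignorm{\sum_ia_ie_{n_i}}\le4\Bignorm{\sum_ia_ie_{t_i}}\le\frac4\delta\Bignorm{\sum_ia_iu_i}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{Thm:main}\ref{main:1}}]
Assume that some composition of $k+1$ strictly singular operators on~$X$ is not compact. Write the identity as the sum of the projections onto the summands, insert it before and after each factor, and expand. One of the finitely many terms is not compact. Hence there are spaces $X_0,\ldots,X_{k+1}\in\{E_\gamma:\gamma\in\Gamma\}$ and strictly singular operators $T_j\colon X_{j-1}\to X_j$ such that $T=T_{k+1}\cdots T_1$ is not compact.

Take a bounded sequence $(z_n)_{n\in\N}$ in~$X_0$ with $\inf_{m\ne n}\norm{Tz_m-Tz_n}>0$. By a diagonal argument, we may suppose that each coordinate of $T_j\cdots T_1z_n$ converges as $n\to\infty$, for every $0\le j\le k+1$. The $k+2$ sequences
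\[ x_n^j=T_j\cdots T_1(z_{n+1}-z_n)\in X_j\qquad(n\in\N,\ 0\le j\le k+1) \]
are then bounded and coordinatewise null. They are seminormalized because $T_{k+1}\cdots T_{j+1}$ maps~$x_n^j$ to $Tz_{n+1}-Tz_n$.

Apply Proposition~\ref{P:dichotomy} to them one after another, shrinking the index set each time. We obtain an infinite set $A\subseteq\N$ and $\sigma_0,\ldots,\sigma_{k+1}\in\Sigma$ such that $(x_n^j)_{n\in A}$ is equivalent to the sequence $(e_n)_{n\in A}$ in~$E_{\sigma_j}$ for each~$j$. Since $\lvert\Sigma\rvert=k+1$, we have $\sigma_i=\sigma_j$ for some $i<j$. The operator $T_j\cdots T_{i+1}$ therefore maps $(x_n^i)_{n\in A}$ to an equivalent sequence, so it is bounded below on the infinite-dimensional span of $(x_n^i)_{n\in A}$. This contradicts its strict singularity.
\end{proof}

For the second part, we show that the spaces~$E_\sigma$, $\sigma\in\Sigma$, are complemented in~$X$ and are linked by strictly singular inclusions. The operator~$U$ in the next proof is the one used for~$B_p$ in \cite[Lemma~2.9]{LS1}.

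\begin{lemma}\label{L:complemented}
For $1\le r\le p\le\infty$, there are operators $V\colon E_{p,p}\to E_{r,p}$ and $U\colon E_{r,p}\to E_{p,p}$ such that $UV$ is the identity.
\end{lemma}

\begin{proof}
We may suppose that $r<p$, so that~$r$ is finite. Take non-empty Schreier sets $F_1<F_2<\cdots$ with $\lvert F_n\rvert\to\infty$. The unit vectors $v_n=\lvert F_n\rvert^{-1/r}1_{F_n}$ of~$E_{r,p}$ satisfy $\norm{v_n}_\infty\to0$. By Proposition~\ref{P:dichotomy}\ref{flat}, after passing to a subsequence and relabelling, $Ve_n=v_n$ defines an operator $V\colon E_{p,p}\to E_{r,p}$. For $x\in c_{00}$, put
\[ (Ux)(n)=\lvert F_n\rvert^{\frac1r-1}\sum_{j\in F_n}x(j)\qquad(n\in\N). \]
H\"older's inequality gives $\lvert(Ux)(n)\rvert\le\norm{P_{F_n}x}_r$, so $\norm{Ux}_p\le\norm{x}_{r,p}$. Hence~$U$ extends to an operator $E_{r,p}\to E_{p,p}$, and $Uv_n=e_n$.
\end{proof}

An operator between two of our spaces is a \emph{formal inclusion} if it maps~$e_n$ to~$e_n$ for every~$n$. Such an operator preserves coordinates, and it is not compact, by~\eqref{Eq:basic}. We order the parameters lexicographically:
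\[ (r,p)\prec(s,q)\quad\iff\quad r<s,\quad\text{or}\quad r=s\ \text{and}\ p<q. \]
On the spaces considered in~\cite{LW}, this is the linear order that is defined there case by case.

\begin{lemma}\label{L:order}
If $(r,p)\prec(s,q)$, then there is a formal inclusion $E_{r,p}\to E_{s,q}$, and it is strictly singular.
\end{lemma}

\begin{proof}
We first claim that \emph{any formal inclusion $E_{r,p}\to E_{s,q}$ with $p<q$ is strictly singular.} Note that~$r$ is finite in this situation, and let~$W$ be an infinite-dimensional subspace of~$E_{r,p}$.

The norms $\norm{\,\cdot\,}_{r,p}$ and $\norm{\,\cdot\,}_\infty$ are not equivalent on~$W$ (compare \cite[Lemma~2.7]{LS1}). For suppose that they were, and choose unit vectors $x_n\in W$ vanishing on $\{1,\ldots,n\}$. Proposition~\ref{P:dichotomy}\ref{spiky}, applied in~$E_{r,p}$ and then in~$c_0$, would give an infinite set~$A$ such that these two norms are equivalent on the span of $(e_n)_{n\in A}$. This is impossible because $\norm{1_F}_{r,p}=\lvert F\rvert^{1/r}$ for every Schreier set $F\subset A$.

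Hence~$W$ contains unit vectors~$w_n$ with $\norm{w_n}_\infty\to0$. If the inclusion were bounded below on~$W$, then Proposition~\ref{P:dichotomy}\ref{flat}, applied to~$(w_n)$ in~$E_{r,p}$ and then in~$E_{s,q}$, would show that $\norm{\,\cdot\,}_p$ and $\norm{\,\cdot\,}_q$ are equivalent on~$c_{00}$. They are not, so the claim follows.

If $r=s$ and $p<q$, then $\norm{x}_{s,q}\le\norm{x}_{r,p}$ for $x\in c_{00}$, and the claim completes the proof.

If $r<s$, choose $t\in(r,s)$. Let $x\in c_{00}$, and list the moduli of its coordinates as $x^*(1)\ge x^*(2)\ge\cdots$. For each~$n$ there are~$n$ indices~$j$ with $\lvert x(j)\rvert\ge x^*(n)$, and the last $\lceil n/2\rceil$ of them form a Schreier set. This gives the familiar weak-type bound $x^*(n)\le(2/n)^{1/r}\norm{x}_{r,p}$. Since $\sum_nn^{-t/r}<\infty$, we obtain the first of the formal inclusions
\[ E_{r,p}\longrightarrow E_{t,t}\longrightarrow E_{s,s}\longrightarrow E_{s,q}. \]
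The other two exist because $\norm{x}_{s,q}\le\norm{x}_s\le\norm{x}_t$, and the middle one is strictly singular by the claim.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{Thm:main}\ref{main:2}}]
List the elements of~$\Sigma$ as $\sigma_0\prec\sigma_1\prec\cdots\prec\sigma_k$. By~\eqref{Eq:Sigma} and Lemma~\ref{L:complemented}, for each $0\le j\le k$ there are operators $V_j\colon E_{\sigma_j}\to X$ and $U_j\colon X\to E_{\sigma_j}$ such that $U_jV_j$ is the identity. For $1\le j\le k$, let $R_j\colon E_{\sigma_{j-1}}\to E_{\sigma_j}$ be the formal inclusion given by Lemma~\ref{L:order}. Then $T_j=V_jR_jU_{j-1}$ is a strictly singular operator on~$X$, and
\[ U_k(T_k\cdots T_1)V_0=R_k\cdots R_1. \]
The right-hand side is a formal inclusion, so it is not compact, and therefore neither is $T_k\cdots T_1$.
\end{proof}

\begin{remark}\label{R:general}
The particular form of~$\Gamma$ was used only to count the elements of~$\Sigma$. Thus, for every finite, non-empty set~$\Gamma$ of pairs $(r,p)$ with $1\le r\le p\le\infty$, the strictly singular operators on $\bigoplus_{\gamma\in\Gamma}E_\gamma$ modulo the compact operators form a nilpotent algebra of index~$\lvert\Sigma\rvert$, with~$\Sigma$ given by~\eqref{Eq:Sigma}. We point out two instances.
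\begin{itemize}
\item Adding $c_0=E_{\infty,\infty}$ to the space~$X$ of Theorem~\ref{Thm:main} leaves~$\Sigma$ unchanged if $N\ne\emptyset$ and adds one point to it otherwise. This recovers \cite[Remark~1.2(iv)]{LW}.
\item For $1<r<p<\infty$, the space~$E_{r,p}$ is the $r$-convexification of~$B_{p/r}$. These spaces, which are not treated in~\cite{LW}, may also occur as summands.
\end{itemize}
\end{remark}

\end{document}
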